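# Guaranteed Discovery Potential in Planned Multichannel Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper and lower bounds on the significance that a planned experiment can reach with a given probability. They hold for any number of Poisson channels and use no large-sample approximation. For a known background, the best attainable significance lies between $\sqrt{Z_k^2-3\omega}$ and $Z_k+3\omega/(2Z_k)$, where $Z_k$ is an explicit effective significance and $\omega\le\max_i\ln(1+s_i/b_i)$. For discovery probability one half, this is an error bound for the Asimov formula. We extend the result to exclusion limits and to any convex set of systematic variations, including control regions. The proofs rest on a new Gaussian inequality, with optimal constants, for weighted sums of Poisson counts.

**Keywords:** Poisson distribution, significance, hypothesis testing, systematic uncertainties.

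## 1 Introduction

A proposal for a search has to state how significant an excess it can expect, and with what probability. Suppose the events are sorted into $m$ channels, such as histogram bins or control regions. The counts $N_i$ are independent Poisson variables. Their means are $b_i$ without new physics and $b_i+s_i$ with it, and are proportional to the luminosity $L$.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. Fix a discovery probability $1-\alpha=\Phi(k)$ with $k\ge0$. The *attainable significance* $Z_*$ is the supremum of those $z$ for which some test claims a discovery with probability at most $\bar\Phi(z)$ when there is no signal, and at least $1-\alpha$ when there is one. The following estimates are in use:

- (a) the Gaussian estimate $s/\sqrt b-k\sqrt{1+s/b}$ [1];
- (b) the effective significance $2(\sqrt{s+b}-\sqrt b)-k$ of Bityukov and Krasnikov [1];
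- (c) $Z_A-k$, where $Z_A^2=2\sum_i[(s_i+b_i)\ln(1+s_i/b_i)-s_i]$ is the Asimov formula of Cowan, Cranmer, Gross and Vitells [2], which has extensions to control regions [3, 4];
- (d) for one signal channel and $k=0$, the "exact Asimov" significance of Bhattiprolu, Martin and Wells [5] and the higher-order formulae of Canonero and Cowan [4].

These estimates are supported by asymptotic arguments and numerical comparisons. How far from $Z_*$ can they be? We know of no explicit error bound for them that covers many sparsely filled channels or an uncertain background.

Two kinds of rigorous results come closest. For a *single* binomial or Poisson count, there are two-sided Gaussian bounds due to Alfers and Dinges [6], Zubkov and Serov [7], Short [8] and Harremoës [9]. For many channels and convex hypotheses, Goldenshluger, Juditsky and Nemirovski [10] construct tests with Chernoff-type guarantees. For small errors they prove these optimal up to a factor of about two in sample size; see also [11] for bounds based on Rényi divergences. Chernoff-type bounds lose accuracy even in the Gaussian limit: replacing $\bar\Phi(5)$ by $e^{-25/2}$ turns $5\sigma$ into about $4.5\sigma$.

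Here we extend the two-sided Gaussian bounds to arbitrary weighted sums of Poisson counts. For a known background and $s_i\ge0$, we deduce that

$$\sqrt{Z_k^2-3\omega}\;\le\;Z_*\;\le\;Z_k+\frac{3\omega}{2Z_k},\qquad \omega\le\max_i\ln\Big(1+\frac{s_i}{b_i}\Big),\tag{1}$$

whenever $Z_k^2>3\omega$. The quantity $Z_k$ is defined in (10), and $Z_0=Z_A$. Neither the number of channels nor the size of the individual counts enters the error.

Section 2 proves the basic inequality, in the setting of an experiment that already has its data. Section 3 treats planned experiments and Section 4 exclusion limits. Section 5 adds systematic uncertainties, and Section 6 concludes.

## 2 Significance in a real experiment

Let the counts have means $\lambda_i\ge0$, and let $X=\sum_iw_iN_i$ with real weights $w_i$. Put

$$w_\pm=\max(0,\pm w_1,\dots,\pm w_m),\quad \omega=w_++w_-,\quad c_+=\tfrac12w_++w_-,\quad c_-=w_++\tfrac12w_-.\tag{2}$$

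Note that $c_++c_-=3\omega/2$. Define

$$K_\lambda(t)=\sum_i\lambda_i(e^{tw_i}-1),\quad I_\lambda(y)=\sup_t\,[ty-K_\lambda(t)],\quad r_\lambda(y)=\operatorname{sgn}\big(y-K_\lambda'(0)\big)\sqrt{2I_\lambda(y)}.\tag{3}$$

The function $r_\lambda$ is nondecreasing and may take infinite values. We omit the index $\lambda$ in this section.

**Theorem 1.** *For all means, all weights and all real $y$,*

$$P(X>y+c_+)\;\le\;\bar\Phi(r(y))\;\le\;P(X\ge y-c_-).\tag{4}$$

*None of the four coefficients in $c_\pm$ can be reduced.*

We take from [6, 7] the idea of differentiating both probabilities with respect to a parameter of the distribution. The argument there relies on an explicit formula for the derivative and on a monotone ratio of derivatives. For unequal weights, Steps 2 and 3 replace these ingredients.

**Proof.** The right inequality is the left one applied to $-X$ and $-y$, so we prove the left one.

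*Step 1: preliminaries.* There are three boundary cases.

- If $X\le0$ almost surely and $y\ge0$, the left side vanishes.
- If $X\ge0$ almost surely and $y<0$, then $r(y)=-\infty$.
- If $X\ge0$ is not identically zero, the case $y=0$ follows by letting $y\downarrow0$.

In all other cases $K''>0$, and $K'(\theta)=y$ for some $\theta$. Set

$$g(t)=K(t)-ty+I(y),\qquad \rho(t)=\operatorname{sgn}(t-\theta)\sqrt{2g(t)}.$$

The function $g$ is strictly convex, with $g(\theta)=g'(\theta)=0$. Thus $\rho$ is smooth, has $\rho'>0$, and runs from $-\infty$ to $\infty$. Also $\rho(0)=-r(y)$.

Let $P_t$ be the law of the counts with means $\lambda_ie^{tw_i}$, so that $dP_t/dP=e^{tX-K(t)}$. With $x=y+c_+$, put

$$F(t)=P_t(X>x),\qquad H(t)=\Phi(\rho(t)).$$

We must show that $F(0)\le H(0)$. For $t<\theta$, Chernoff's inequality gives $F(t)\le e^{-g(t)}$, so $F(-\infty)=0$.

*Step 2: the derivative of $F$.* The derivative of a probability with respect to the mean of $N_i$ equals the change caused by adding one event to channel $i$. Therefore

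$$F'(t)=\sum_i\lambda_i|w_i|e^{tw_i}P_t(A_i),$$

where $A_i=\{x-w_i<X\le x\}$ for $w_i\ge0$ and $A_i=\{x<X\le x-w_i\}$ for $w_i<0$. Since $x-w_-=y+w_+/2$, this can be written as

$$F'(t)=G(t)\,e^{w_+t/2}\phi(\rho(t)),\qquad G(t)=\sqrt{2\pi}\,e^{I(y)}\sum_i\lambda_i|w_i|\,E\big[e^{t(X+w_i-x+w_-)}\mathbf 1_{A_i}\big].\tag{5}$$

On $A_i$ we have $X+w_i-x+w_-\ge0$. Hence $G$ is nonnegative and nondecreasing.

*Step 3: an integral inequality.* Write $w=w_+$ and $q(t)=e^{wt/2}/\rho'(t)$. We claim that, for every $t$,

$$\int_{-\infty}^te^{w\xi/2}\phi(\rho(\xi))\,d\xi\;\le\;q(t)\,\Phi(\rho(t)).\tag{6}$$

Since $w_i\le w$, we have $g'''\le wg''$, so $h=g'-wg$ is concave. Moreover $h(\theta)=0$ and $h'(\theta)>0$. Consequently $h<0$ to the left of $\theta$, and there is a $t_1\in(\theta,\infty]$ with $h>0$ on $(\theta,t_1)$ and $h\le0$ on $[t_1,\infty)$.

Let $R=g'h-2gh'=g'^2+wgg'-2gg''$. Using $\rho'=g'/\rho$ and differentiating, we find for $t\neq\theta$

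$$(\ln q)'=\frac{R}{2gg'},\qquad \big(e^{-wt/2}R\big)'=e^{-wt/2}\Big(\frac w2\,g'h-2gh''\Big).\tag{7}$$

For $t\le t_1$ the last expression is nonnegative, because $g'h\ge0$ and $h''\le0$. As $R(\theta)=0$, it follows that $Rg'\ge0$ there. So $q$ is nondecreasing up to $t_1$. The integrand in (6) equals $q\rho'\phi(\rho)$, which proves (6) for $t\le t_1$.

Now let $t>t_1$. This case requires $w>0$, and we put $\psi(\xi)=(2/w)e^{w\xi/2}$. For $\xi\ge t_1$, the inequality $h\le0$ reads $\rho'/\rho\le\psi'/\psi$, with equality at $t_1$. Thus $\psi/\rho$ is nondecreasing there, and $q=\psi'/\rho'\ge\psi/\rho$ with equality at $t_1$. Hence

$$q(t_1)\le\psi(\xi)/\rho(\xi)\le q(t)\qquad(t_1\le\xi\le t).$$

Set $f(\xi)=q(t)\rho(\xi)-\psi(\xi)$, $d=q(t)-q(t_1)\ge0$ and $\rho_1=\rho(t_1)>0$. The right side of (6) minus the left side equals $\int_{-\infty}^tf'\phi(\rho)\,d\xi$. We split this integral at $t_1$.

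- On $(-\infty,t_1]$ we have $f'=(q(t)-q(\xi))\rho'\ge d\,\rho'$. This part is at least $d\,\Phi(\rho_1)$.
- On $[t_1,t]$ we have $f\ge0$, and $\phi(\rho)$ decreases. Integration by parts shows that this part is at least $-f(t_1)\phi(\rho_1)=-d\,\rho_1\phi(\rho_1)$.

Since $\Phi(\rho_1)\ge\int_0^{\rho_1}\phi\ge\rho_1\phi(\rho_1)$, the sum is nonnegative. This proves (6).

*Step 4: conclusion.* Integrate (5), using the monotonicity of $G$ and then (6):

$$F(t)\le G(t)q(t)H(t)=\frac{F'(t)}{H'(t)}H(t).$$

So $F/H$ is nondecreasing. Its limit at $+\infty$ is at most 1, whence $F(0)\le H(0)$.

*Step 5: optimality.* Take one channel of weight 1, and fix $0<y<1$. Then $I(y)=y\ln(y/\lambda)-y+\lambda$.

As $\lambda\to\infty$, $\Phi(r(y))$ is of order $\lambda^{y-1/2}e^{-\lambda}$. If $c_+$ were replaced by $c\in[0,\frac12)$, then (4) with $\frac12<y<1-c$ would give $\Phi(r(y))\le e^{-\lambda}$, which is false for large $\lambda$.

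As $\lambda\to0$, $\bar\Phi(r(y))$ is of order $\lambda^y/\sqrt{\ln(1/\lambda)}$. If $c_-$ were replaced by $c\in[0,1)$, then (4) with $c<y<1$ would give $\bar\Phi(r(y))\le1-e^{-\lambda}$, which is false for small $\lambda$.

A channel of weight $-1$ settles the coefficients of $w_-$. ∎

As an example, let $n\ge1$ events be observed in one channel, and define $Z_{\rm obs}(n)$ by $\bar\Phi(Z_{\rm obs})=P(N\ge n)$. Letting $y\uparrow n-\frac12$ on the left of (4), and taking $y=n+\varepsilon$ with $\varepsilon\downarrow0$ on the right, we obtain

$$r(n-\tfrac12)\le Z_{\rm obs}(n)\le r(n).\tag{8}$$

The bounds proved in [8, 9] have $r(n-1)$ on the left. The left side of (8) is the improvement that Harremoës [9] proposed on numerical evidence.

## 3 Planned experiments

Let $\lambda$ and $\mu$ be vectors of positive means under the hypothesis to be rejected and under its alternative. For discovery, $\lambda=b$ and $\mu=b+s$. Write

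$$D(\nu,\lambda)=\sum_i\Big[\nu_i\ln\frac{\nu_i}{\lambda_i}-\nu_i+\lambda_i\Big].$$

On the curve $\nu_i=\lambda_i^{1-a}\mu_i^a$, with $U(a)=\sum_i\nu_i\ln^2(\mu_i/\lambda_i)$, we have

$$\frac{d}{da}D(\nu,\lambda)=aU(a),\qquad \frac{d}{da}D(\nu,\mu)=-(1-a)U(a).\tag{9}$$

Assume $k^2<2D(\lambda,\mu)$. By (9), the first equation below then has a unique root $a\in(0,1]$, and the second defines the effective significance:

$$2D(\nu,\mu)=k^2,\qquad Z_k=\sqrt{2D(\nu,\lambda)}.\tag{10}$$

This curve is the classical trade-off between error exponents [12]. We show that it also determines the error probabilities themselves, up to a shift of order one event weight.

Choose

$$w_i=\ln\frac{\nu_i}{\lambda_i}=a\ln\frac{\mu_i}{\lambda_i},\qquad y=\sum_iw_i\nu_i,\qquad V=\sum_iw_i^2\nu_i,$$

and define $X$, $w_\pm$, $\omega$ and $c_\pm$ as in Section 2.

**Theorem 2.** *(i) If $Z_k^2>3\omega$, the test that rejects $\lambda$ when $X\ge y-c_-$ satisfies*

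$$P_\mu(\text{reject})\ge1-\alpha,\qquad P_\lambda(\text{reject})\le\bar\Phi\Big(\sqrt{Z_k^2-3\omega}\Big).\tag{11}$$

*(ii) If $2V>3\omega w_-$, then, even when randomized tests are admitted,*

$$Z_*\le\Big(Z_k^2+3\omega+\frac{9\omega^2}{4V-6\omega w_-}\Big)^{1/2}.\tag{12}$$

**Proof.** Put $u=(1-a)/a$, so that $\nu_i=\lambda_ie^{w_i}=\mu_ie^{-uw_i}$. Then $K_\lambda'(1)=K_\mu'(-u)=y$, and

$$y-K_\lambda(1)=\tfrac12Z_k^2,\qquad -uy-K_\mu(-u)=\tfrac12k^2.\tag{13}$$

In particular $r_\mu(y)=-k$. We also use the following consequence of (3) and the convexity bound $K(t)\ge tK'(0)$:

$$tz-K(t)>0\quad\Longrightarrow\quad \operatorname{sgn}(t)\,r(z)\ge\sqrt{2\,[tz-K(t)]}.\tag{14}$$

(i) By (4), $P_\mu(X\ge y-c_-)\ge\bar\Phi(-k)=1-\alpha$. Next let $3\omega/2<c<Z_k^2/2$. Using (4), and then (14) with $t=1$, we get

$$P_\lambda(X\ge y-c_-)\le P_\lambda(X>y-c+c_+)\le\bar\Phi(r_\lambda(y-c))\le\bar\Phi\Big(\sqrt{Z_k^2-2c}\Big).$$

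Letting $c\downarrow3\omega/2$ gives (11).

(ii) By (4), the event $A=\{X>y+c_+\}$ has $P_\mu(A)\le1-\alpha$. The likelihood ratio $dP_\mu/dP_\lambda$ is proportional to $e^{X/a}$. By the Neyman–Pearson lemma, every test with $P_\mu(\text{reject})\ge1-\alpha$ therefore has $P_\lambda(\text{reject})\ge P_\lambda(A)$. For $c>3\omega/2$, (4) gives

$$P_\lambda(A)\ge P_\lambda(X\ge y+c-c_-)\ge\bar\Phi(r_\lambda(y+c)).$$

Thus $Z_*\le r_\lambda(y+c)$. The identity $K_\lambda(1+t)=K_\lambda(1)+K_\nu(t)$ implies

$$r_\lambda(y+c)^2=Z_k^2+2c+2I_\nu(y+c).$$

Take $c$ close enough to $3\omega/2$ that $V>cw_-$. Integrating $K_\nu'''\ge-w_-K_\nu''$ gives $K_\nu''(t)\ge V-w_-(K_\nu'(t)-y)$ for $t\ge0$. So $K_\nu'$ reaches $y+c$, and $I_\nu''=1/K_\nu''\le1/(V-cw_-)$ on $[y,y+c]$. Since $I_\nu(y)=I_\nu'(y)=0$, we obtain

$$2I_\nu(y+c)\le \frac{c^2}{V-cw_-}.$$

Letting $c\downarrow3\omega/2$ gives (12). ∎

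For discovery with $s_i\ge0$, we have $w_-=0$ and $\omega=a\max_i\ln(1+s_i/b_i)$. Moreover $Z_k^2=2\sum_i\nu_i(w_i-1+e^{-w_i})\le V$. Inserting this in (12) proves (1).

For example, suppose $Z_k=5$. If $s_i\le0.1\,b_i$ in every channel, then $4.97\le Z_*\le5.03$. If $s_i\le b_i$ in every channel, then $4.78\le Z_*\le5.21$. This holds even if every channel expects far less than one event.

The test in (i) is a likelihood-ratio test, and (ii) applies to all tests. So (1) also bounds the largest significance that the likelihood-ratio $p$-value reaches with probability $1-\alpha$. For $k=0$ this is the usual median significance.

For this quantile, an error of order $\omega$ in $Z^2$ cannot be avoided. In one channel the quantile equals $Z_{\rm obs}(n)$ for an integer $n$, and it jumps to $Z_{\rm obs}(n+1)$ as $s$ grows. For $n\ge b+\frac12$, (8) shows that its square jumps by at least

$$r(n+\tfrac12)^2-r(n)^2\ge\ln(n/b).$$

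At large $L$, both $\ln(n/b)$ and $\omega$ tend to $\ln(1+s/b)$. Every formula continuous in $s$, including those in (d), therefore has a worst-case error in $Z^2$ that is asymptotically at least $\omega/2$.

We can now compare the estimates (a)–(c) as $L\to\infty$ at fixed $k$ and fixed cross sections. From (9), $1-a=k/\sqrt{U(1)}+O(L^{-1})$ and $Z_k^2=Z_A^2-2k\sqrt{U(1)}+O(1)$. Hence (1) gives

$$Z_*=Z_k+O(L^{-1/2})=Z_A-k\,\frac{\sqrt{U(1)}}{Z_A}+O(L^{-1/2}).\tag{15}$$

For $x>b$ we have $2(1-\sqrt{b/x})<\ln(x/b)<(x-b)/b$. Integrating from $b$ to $b+s$ yields

$$2(\sqrt{s+b}-\sqrt b)<Z_A<s/\sqrt b.$$

All three terms are proportional to $\sqrt L$, so the errors of (a) and (b) grow like $\sqrt L$. Since $U(1)>Z_A^2$, the error of (c) tends to a nonzero constant whenever $k>0$. The error of $Z_k$ tends to zero. Table 1 shows the comparison for event numbers considered in [1].

*Table 1. Values obtained by substitution in the formulae. In the last row $\nu\approx177.19$.*

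| $s$ | $b$ | $1-\alpha$ | $Z_k$ | interval (1) | (a) | (b) | (c) |
|---|---|---|---|---|---|---|---|
| 357 | 2893 | 0.5 | 6.51 | 6.48–6.54 | 6.64 | 6.44 | 6.51 |
| 100 | 100 | 0.5 | 8.79 | 8.67–8.91 | 10.00 | 8.28 | 8.79 |
| 100 | 100 | 0.95 | 6.95 | 6.82–7.08 | 7.67 | 6.64 | 7.14 |

## 4 Exclusion limits

Theorem 2 allows weights of either sign, so we may exchange the hypotheses and take $\lambda=b+s$, $\mu=b$. Now $1-\alpha$ is the probability of excluding the signal when it is absent, and $\omega=w_-\le\max_i\ln(1+s_i/b_i)$. For $k=0$, (10) becomes

$$Z_0^2=2\sum_i\big[s_i-b_i\ln(1+s_i/b_i)\big],$$

which for one channel is the asymptotic estimate of Kumar and Martin [13].

Let the confidence level be $\Phi(z)$ with $z>0$. By (11), the signal is excluded with probability at least $1-\alpha$ whenever

$$Z_k^2\ge z^2+3\omega.\tag{16}$$

Conversely, no test achieves this if (12) applies and its right side is below $z$.

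The same region gives a guarantee for the $CL_s$ criterion [14]. The ratio $CL_s(x)=P_\lambda(X\ge x)/P_\mu(X\ge x)$ is the mean under $\mu$, given $X\ge x$, of $dP_\lambda/dP_\mu$. This is a decreasing function of $X$, so $CL_s(x)$ is nonincreasing in $x$. For $Z_k^2>3\omega$, (11) therefore shows that, with probability at least $1-\alpha$,

$$CL_s\le\frac{\bar\Phi\big(\sqrt{Z_k^2-3\omega}\big)}{1-\alpha}.$$

## 5 Systematic uncertainties in the background and the signal

As in [1], we assign no probability distribution to the uncertain cross sections. We assume only the following.

- Under the hypothesis to be rejected, the means lie in a closed convex set $\mathcal B\subset[0,\infty)^m$ that contains a strictly positive vector $\lambda^0$.
- Under the alternative, they lie in a compact convex set $\mathcal S\subset(0,\infty)^m$.

In the definition of $Z_*$, the two requirements must now hold throughout $\mathcal B$ and $\mathcal S$. The effective significance is given by the convex problem

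$$Z_k^2=\min\big\{2D(\nu,\lambda):\ \lambda\in\mathcal B,\ \mu\in\mathcal S,\ \nu\ge0,\ 2D(\nu,\mu)\le k^2\big\}.\tag{17}$$

The minimum exists, because $D$ is lower semicontinuous, the constraint bounds $\nu$, and $D\to\infty$ as $|\lambda|\to\infty$. For $k=0$ and a single alternative, (17) is the profile-likelihood Asimov significance of [2].

**Theorem 3.** *Let $Z_k>0$, and let $(\lambda,\mu,\nu)$ attain the minimum in (17). Form $w_i=\ln(\nu_i/\lambda_i)$, $y$, $V$, $w_\pm$, $\omega$ and $c_\pm$ as before. Then both parts of Theorem 2 hold, and the inequalities (11) hold at every point of $\mathcal S$ and of $\mathcal B$ respectively.*

The use of a closest pair to control generating functions over convex sets follows [10]. Theorem 1 converts this control into Gaussian tail bounds.

**Proof.** We first show that the minimizer is positive and has the form used in (10).

For $k=0$ we have $\nu=\mu>0$, so $a=1$. Finiteness of $D(\nu,\lambda)$ forces $\lambda>0$.

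For $k>0$ the constraint is strictly feasible, and $D$ is jointly convex. So there is a Lagrange multiplier $\gamma\ge0$ such that the triple minimizes $D(\nu,\lambda)+\gamma D(\nu,\mu)$ over $\mathcal B\times\mathcal S\times[0,\infty)^m$. If $\gamma=0$, this minimum is zero, contrary to $Z_k>0$. Hence $\gamma>0$ and $2D(\nu,\mu)=k^2$.

Suppose some $\nu_i=0$, and move $(\nu,\lambda)$ along the segment towards $(\lambda^0,\lambda^0)$. By convexity $D(\nu,\lambda)$ does not increase, while $D(\nu,\mu)$ has initial slope $-\infty$. This contradicts minimality. Therefore $\nu>0$, and so $\lambda>0$. Stationarity in $\nu$ now gives $\nu_i=\lambda_i^{1-a}\mu_i^a$ with $a=\gamma/(1+\gamma)$.

Thus Theorem 2 applies to the pair $\lambda,\mu$. A test valid for the sets is valid for this pair, so (12) follows.

For part (i), minimality in $\lambda$ gives $\sum_i(1-e^{w_i})(\lambda_i'-\lambda_i)\ge0$ for all $\lambda'\in\mathcal B$. This says that $K_{\lambda'}(1)\le K_\lambda(1)$. By (13) and (14),

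$$r_{\lambda'}(y-c)\ge\sqrt{Z_k^2-2c}\qquad\text{for } c<Z_k^2/2.$$

For $k>0$, minimality in $\mu$ gives in the same way $K_{\mu'}(-u)\le K_\mu(-u)$ for all $\mu'\in\mathcal S$. For $k=0$ it gives $\sum_iw_i\mu_i'\ge y$. In both cases

$$r_{\mu'}(y)\le-k.$$

The proof of Theorem 2(i) uses only these two inequalities and (4). It therefore applies to every $\lambda'$ and $\mu'$. ∎

We give three applications.

*Independent intervals.* Let the background in channel $i$ lie in $[b_i,(1+\delta_i)b_i]$, and let the signal lie in a bounded interval with lower end $s_i$. The Lagrangian separates over channels and is smallest at the closest points of the two ranges of means. Channels with $s_i\le\delta_ib_i$ get weight zero. In the others, $\lambda_i=(1+\delta_i)b_i$ and $\mu_i=b_i+s_i$, and (1) holds with these means. For one channel this is the worst case studied numerically in [1].

*Free normalization.* Let $\mathcal B=\{\kappa b:\kappa\ge0\}$, $\mathcal S=\{b+s\}$ and $k=0$. The minimum is at $\kappa=1+\sum s_i/\sum b_i$, and

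$$\omega=\max_i\ln(1+s_i/b_i)-\min_i\ln(1+s_i/b_i).$$

*Control regions.* Let every signal channel have its own unknown background, measured by a control count whose mean is $\tau$ times as large. Take $k=0$ and the planned means $(b_i+s_i,\tau b_i)$. The minimum is at $(\hat b_i,\tau\hat b_i)$ with $\hat b_i=b_i+s_i/(1+\tau)$, so

$$Z_0^2=2\sum_i\Big[(s_i+b_i)\ln\frac{s_i+b_i}{\hat b_i}-\tau b_i\ln\frac{\hat b_i}{b_i}\Big].\tag{18}$$

Both logarithms increase with $s_i/b_i$, and their sum is $\ln(1+s_i/b_i)$. Hence again $\omega=\max_i\ln(1+s_i/b_i)$.

For one signal channel, (18) is the first-order formula of [4], where its accuracy is studied by Monte Carlo. Theorem 3 guarantees the significance $\sqrt{Z_0^2-3\omega}$ with probability at least one half, and bounds every test by (12). The guarantee does not deteriorate with the number of nuisance parameters.

## 6 Conclusions

We have bounded the attainable significance of a planned counting experiment on both sides, for any discovery probability of at least one half and any number of channels. An explicit weighted count guarantees $Z^2\ge Z_k^2-3\omega$. No test exceeds $Z_k^2+3\omega$ by more than the last term in (12). The same bounds hold for exclusion and for convex systematic uncertainties. In particular, the Asimov estimate of the luminosity needed for a median significance $z$ becomes a guarantee when multiplied by $1+3\omega/z^2$.

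The bounds have three limitations. They depend on the largest weight, so they widen if some channel has a very large $s_i/b_i$; the lower bound can then also be applied after merging or dropping channels. For a nonconvex model of the uncertainties, only the lower bound carries over, through the convex hull. Finally, with nuisance parameters the guarantee refers to the weighted count constructed here, and we make no claim about the distribution of the profile-likelihood statistic.
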